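\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Og}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\vi}{\varphi}
\newcommand{\va}{\varepsilon}
\newcommand{\tr}{\triangle}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Polynomial approximation on convex and semiconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
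\subjclass[2020]{Primary 41A10, 41A17, 41A27, 41A63}
\keywords{Convex body, exterior ball condition, modulus of smoothness, Jackson inequality, inverse theorem, $K$-functional, polynomial partition of unity}

\begin{abstract}
We characterize the rate of best polynomial approximation on every compact connected Lipschitz domain in $\RR^d$ that satisfies a uniform exterior ball condition. This class contains all $C^2$-domains and all convex bodies, and on convex bodies our constants do not depend on the body. Smoothness is measured by Ivanov's average modulus, taken in a metric defined by quadratic polynomials. We prove the Jackson inequality and its inverse for all $0<p\le\infty$. For $1<p<\infty$ we obtain both in the sharp form with exponents $\max\{p,2\}$ and $\min\{p,2\}$, so that for $p=2$ they merge into an equivalence. For $1\le p\le\infty$ the modulus is equivalent to a $K$-functional. The proofs rest on (i) a localized nonnegative polynomial partition of unity, which exists on every compact set, and (ii) a Bernstein inequality in maximal form. Finally, we construct a planar domain of class $C^{1,\alpha}$ for all $\alpha<1$ on which no modulus built from the sizes of finite differences along segments satisfies both the direct and the inverse inequality.
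\end{abstract}

\maketitle

\section{Introduction}

The rate of approximation by algebraic polynomials on a compact domain is governed by the smoothness of the function, measured on a scale that shrinks near the boundary. On an interval this scale is built into the Ditzian--Totik moduli \cite{DT}. In several variables it depends on the direction and on the shape of the boundary, and matching direct and inverse theorems have been obtained for one class of domains at a time: simple polytopes \cite[Chapter~12]{DT}, \cite{Di96}, the ball \cite{DX}, convex polytopes \cite{To14}, algebraic domains \cite{To20}, and $C^2$-domains \cite{DP}. Our aim is to prove such theorems on a single class that contains all convex bodies and all $C^2$-domains.

We first fix the notation. Let $\Og\subset\RR^d$ be compact with boundary $\Ga$, and put $\delta(x):=\dist(x,\Ga)$. We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\Og)$. For $p=\infty$ the space is $C(\Og)$ and all norms are suprema. Let $\Pi_n$ be the space of real polynomials of total degree at most $n$, and
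$E_n(f)_p:=\inf_{P\in\Pi_n}\|f-P\|_p$. For $r\in\NN$ set
\[
\tr_h^rf(x):=\sum_{j=0}^r(-1)^{r-j}\binom rj f(x+jh),
\]
and let $\tr_h^r(f,\Og,x)$ equal $\tr_h^rf(x)$ if the segment $[x,x+rh]$ lies in $\Og$, and $0$ otherwise. Given a metric $\rho$ on $\Og$, let $U(x,t):=\{y\in\Og:\rho(x,y)\le t\}$. For $0<q\le p\le\infty$, Ivanov's average modulus \cite{Iv} is
\begin{equation}\label{tau}
\begin{split}
\tau_r(f,t)_{p,q}&:=\|w_r(f,\cdot,t)_q\|_p,\\
w_r(f,x,t)_q&:=\Bigl(\frac1{|U(x,t)|}\int_{U(x,t)}|\tr^r_{(y-x)/r}(f,\Og,x)|^q\,dy\Bigr)^{1/q},
\end{split}
\end{equation}
with a supremum over $y$ when $q=\infty$.

Next, we describe the work of Dai and Prymak \cite{DP}, which is the starting point of this paper. On a $C^2$-domain they used the metric
\begin{equation}\label{ivmetric}
|x-y|+\bigl|\sqrt{\delta(x)}-\sqrt{\delta(y)}\bigr|
\end{equation}
and proved the following theorem, part of which Ivanov \cite{Iv} had announced for planar domains.

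\begin{thm}[\cite{DP}]\label{old}
Let $\Og$ be a compact connected $C^2$-domain with the metric \eqref{ivmetric}, and let $n$ be large. If $0<q\le p\le\infty$, then $E_n(f)_p\le C\tau_r(f,c_0/n)_{p,q}$. If $1\le q\le p\le\infty$, then
\[
\tau_r(f,1/n)_{p,q}\le Cn^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_p .
\]
\end{thm}

They proved the same inequalities for a modulus $\omega^r_\Og(f,t)_p$ that uses only coordinate and tangential directions, and showed that
\begin{equation}\label{compare}
\omega^r_\Og(f,t)_p\le C\tau_r(f,c_0t)_{p,q},\qquad 0<q\le p\le\infty,\quad 0<t\le1 .
\end{equation}

Finally, we describe what is known for general convex bodies. Netrusov \cite{Ne} announced a description of the functions with $E_n(f)_p=O(n^{-\alpha})$ on a planar convex domain. Dubiner \cite{Du} studied the reduction of global to local approximation by means of the metric
\begin{equation}\label{dumetric}
\max_{|\xi|=1}\bigl|\sqrt{x\cdot\xi-a_\xi}-\sqrt{y\cdot\xi-a_\xi}\bigr|,\qquad a_\xi:=\min_{z\in\Og}z\cdot\xi .
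\end{equation}
For this metric Dai and Prymak \cite{DPm} proved the doubling property, a Bernstein inequality in the uniform norm, and the existence of fast decreasing polynomials. These three facts reappear below, with different proofs and for a wider class of domains. To our knowledge, matching direct and inverse inequalities in $L^p$ have not been proved on a general convex body in $\RR^d$.

We improve Theorem~\ref{old} in three ways. The boundary need not be smooth, the inverse inequality holds for all $p>0$, and for $1<p<\infty$ both inequalities take their sharp form. We also show that $C^{1,1}$ is the exact threshold for such results in the H\"older scale. The definitions and statements are given in the next section.

\section{Moduli of smoothness and main results}

\subsection{Preliminaries}
We write $B[x,t]$ for the closed Euclidean ball and $\p_v:=v\cdot\nabla$. The notation $A_1\sim A_2$ means $cA_1\le A_2\le CA_1$.

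\begin{defn}\label{semi}
Let $0<\kappa\le\frac12$. A nonempty compact connected set is a \emph{semiconvex domain} with parameter $\kappa$ if it has a nonsingular affine image $\Og$ with $\diam\Og\le1$ and the following two properties.
\begin{enumerate}
\item[(C)] For each $x\in\Og$ there is a unit vector $e_x$ such that $B[y+se_x,\kappa s]\subset\Og$ whenever $y\in\Og\cap B[x,\kappa]$ and $0\le s\le\kappa$.
\item[(E)] Each $\xi\in\Ga$ lies on the boundary of an open ball of radius $\kappa$ that is disjoint from $\Og$.
\end{enumerate}
Such an image $\Og$ is called \emph{normalized}.
\end{defn}

Condition (C) is the uniform cone condition, which holds on every compact Lipschitz domain. It implies that $|\Ga|=0$. Condition (E) is the uniform exterior ball condition. Thus connected $C^{1,1}$-domains are semiconvex, and so is every connected Lipschitz domain that is a finite intersection of $C^{1,1}$-domains and convex bodies.

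Every convex body is semiconvex with $\kappa=1/(12d)$. Indeed, by John's theorem we may assume $B[0,\frac1{2d}]\subset\Og\subset B[0,\frac12]$, and (E) is clear. If $|x|<\frac1{4d}$, any $e_x$ satisfies (C). Otherwise take $e_x=-x/|x|$. For $|u|\le1$, the point $y+s(e_x+\kappa u)$ lies on the segment from $y$ to $y-x+\kappa|x|u\in B[0,2\kappa]\subset\Og$.

\subsection{Moduli of smoothness on semiconvex domains}
For a compact set $\Og$ let
\[
\cQ:=\{Q\in\Pi_2:\ 0\le Q\le1\text{ on }\Og\}.
\]
From now on, $U(x,t)$ and the modulus \eqref{tau} refer to the metric
\begin{equation}\label{rho}
\rho(x,y):=\max_{Q\in\cQ}\bigl|\sqrt{Q(x)}-\sqrt{Q(y)}\bigr|\le1 .
\end{equation}
This metric is easy to compute up to constants. We show in Proposition~\ref{metrics} that on a normalized semiconvex domain
\begin{equation}\label{explicit}
\rho(x,y)^2\sim|x-y|^2+\sup_{|\ld|\ge1}\ld^{-2}\dist\bigl(x+\ld(y-x),\Og\bigr),
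\end{equation}
and that $\rho$ is equivalent to \eqref{ivmetric} on $C^2$-domains and to \eqref{dumetric} on convex bodies. We also define
\begin{gather*}
D(x):=\{v\in\RR^d:\ |\p_vQ(x)|\le\sqrt{Q(x)}\text{ for all }Q\in\cQ\},\qquad
\nabla_\Og^rg(x):=\max_{v\in D(x)}|\p_v^rg(x)|,\\
K_r(f,t)_p:=\inf_{g\in C^r(\RR^d)}\bigl(\|f-g\|_p+t^r\|\nabla_\Og^rg\|_p\bigr).
\end{gather*}
On $[-1,1]$ one has $\nabla^r_\Og g(x)\sim(1-x^2)^{r/2}|g^{(r)}(x)|$, so $K_r$ extends the $K$-functional of \cite{DT}. All these notions are affine invariant.

\subsection{Summary of main results}
In Theorems~\ref{jackson}, \ref{inverse} and~\ref{kfun}, $\Og\subset\RR^d$ is a semiconvex domain with parameter $\kappa$, $r\in\NN$, $0<q\le p\le\infty$, $a>0$ and $f\in L^p(\Og)$. The constants depend only on $d,r,p,q,a$ and $\kappa$. In particular, \emph{they are the same for all convex bodies in $\RR^d$}.

First, we state the direct and the inverse theorem.

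\begin{thm}\label{jackson}
For all $n\ge r-1$,
\begin{equation}\label{J}
E_n(f)_p\le C\tau_r\Bigl(f,\frac a{n+1}\Bigr)_{p,q}.
\end{equation}
If $1<p<\infty$ and $s=\max\{p,2\}$, then moreover
\begin{equation}\label{SJ}
\frac1{(n+1)^r}\Bigl(\sum_{k=r-1}^n(k+1)^{rs-1}E_k(f)_p^s\Bigr)^{1/s}\le C\tau_r\Bigl(f,\frac a{n+1}\Bigr)_{p,q}.
\end{equation}
\end{thm}

\begin{thm}\label{inverse}
Let $s=\min\{p,2\}$ if $0<p<\infty$, and $s=1$ if $p=\infty$. For all $n\ge r-1$,
\begin{equation}\label{I}
\tau_r\Bigl(f,\frac a{n+1}\Bigr)_{p,q}\le\frac C{(n+1)^r}\Bigl(\sum_{k=r-1}^n(k+1)^{rs-1}E_k(f)_p^s\Bigr)^{1/s}.
\end{equation}
\end{thm}

Hence, for $0<\alpha<r$ and all $0<p\le\infty$, we have $E_n(f)_p=O(n^{-\alpha})$ if and only if $\tau_r(f,t)_{p,q}=O(t^\alpha)$. For $p=2$ the two sides of \eqref{I} are equivalent. The exponents in \eqref{SJ} and \eqref{I} are those of Timan's inequalities for periodic functions. For algebraic polynomials, inequalities of this form were known on the interval \cite{To88,DDT} and on special domains such as the simplex \cite{DiP11}.

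Since $a$ is arbitrary, both theorems remain true when $\rho$ is replaced by an equivalent metric. They therefore contain Theorem~\ref{old}. By \eqref{compare}, the inequality \eqref{I} also holds for the modulus $\omega^r_\Og$ of \cite{DP}. This extends the inverse theorem of that paper to $0<p<1$ and strengthens it for $1<p<\infty$. A modulus that uses only $d$ directions locally is given in Remark~\ref{direc}.

Second, the modulus is equivalent to the $K$-functional.

\begin{thm}\label{kfun}
If $1\le p\le\infty$, then $\tau_r(f,t)_{p,q}\sim K_r(f,t)_p$ for $0<t\le1$.
\end{thm}

Third, we describe the two main tools. The first one requires no assumption on the set. A partition of unity with polynomial decay was constructed on $C^2$-domains in \cite{DP}, by a different method.

\begin{thm}\label{unity}
Let $\Og\subset\RR^d$ be any compact set, $n\ge0$, and let $\Ld\subset\Og$ be a finite set with $\Og=\bigcup_{z\in\Ld}U(z,\frac1{n+1})$. There are polynomials $\psi_z\in\Pi_n$, $z\in\Ld$, nonnegative on $\Og$, such that $\sum_z\psi_z=1$ and
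\begin{equation}\label{tail}
\sum_{z:\ \rho(x,z)\ge u}\psi_z(x)\le C\exp\bigl(-c\sqrt{(n+1)u}\bigr),\qquad x\in\Og,\quad u\ge0 .
\end{equation}
Here $C,c>0$ depend only on $d$.
\end{thm}

The second tool is a maximal form (Lemma~\ref{max}) of the following Bernstein inequality.

\begin{thm}\label{bern}
If $\Og$ is semiconvex, $0<p\le\infty$ and $P\in\Pi_n$, then $\|\nabla_\Og^rP\|_p\le C(d,r,p,\kappa)\,n^r\|P\|_p$.
\end{thm}

Finally, condition (E) cannot be dropped, whatever metric one uses.

\begin{thm}\label{counter}
There is a compact connected domain $\Og\subset\RR^2$, with boundary of class $C^{1,\alpha}$ for every $\alpha<1$, that has the following property. Let $r\in\NN$, $0<p\le\infty$ and $s>0$. Let $\omega_n:C(\Og)\to[0,\infty]$ be functionals such that $\omega_n(f)$ depends only on the numbers $|\tr_h^r(f,\Og,x)|$, $x\in\Og$, $h\in\RR^2$. Then there is no constant $C$ for which both
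\[
E_n(f)_p\le C\omega_n(f)\quad\text{and}\quad
\omega_n(f)\le Cn^{-r}\Bigl(\sum_{k=0}^n(k+1)^{rs-1}E_k(f)_p^s\Bigr)^{1/s}
\]
hold for all $f\in C(\Og)$ and all $n\ge C$.
\end{thm}

This applies to the modulus \eqref{tau} for every metric. It does not assert that (E) is necessary for each individual domain. In particular, we do not treat domains with re-entrant corners.

The paper is organized as follows. Section~\ref{s:geo} describes the balls of $\rho$. Theorems~\ref{unity} and~\ref{bern} are proved in Sections~\ref{s:unity} and~\ref{s:bern}, the inequality \eqref{J} in Section~\ref{s:direct}, and Theorem~\ref{kfun} in Section~\ref{s:K}. Section~\ref{s:sharp} contains the proofs of \eqref{I} and \eqref{SJ}, and Section~\ref{s:counter} the proof of Theorem~\ref{counter}. Except in Sections~\ref{s:unity} and~\ref{s:counter}, $\Og$ is a normalized semiconvex domain.

\section{Geometry near the boundary}\label{s:geo}

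Since $\Og$ contains a ball of radius $\kappa^2$, every $Q\in\cQ$ satisfies
\begin{equation}\label{coef}
|\p_v^2Q|\le C|v|^2,\qquad |\nabla Q(z)|\le C\quad\text{if }\dist(z,\Og)\le1 .
\end{equation}
Using this, and the polynomials $z\mapsto((z-x)\cdot\xi)^2$ with $|\xi|=1$, we get
\[
|x-y|\le\rho(x,y)\le C|x-y|^{1/2}.
\]
For $\xi\in\Ga$ let $o_\xi$ be the center of a ball as in (E), and put $Q_\xi(z):=\frac12(|z-o_\xi|^2-\kappa^2)$. Then $Q_\xi\in\cQ$ and $Q_\xi(\xi)=0$.

For $x\in\Og$ and $t>0$ define the symmetric convex body
\[
D(x,t):=\{v:\ |v|\le t,\ \ |\p_vQ(x)|\le t\sqrt{Q(x)}+t^2\text{ for all }Q\in\cQ\}.
\]
It contains $B[0,ct^2]$ if $t\le1$, and
\begin{equation}\label{scale}
\ld D(x,t)\subset D(x,\ld t)\subset\ld^2D(x,t),\qquad\ld\ge1 .
\end{equation}

\begin{lem}\label{balls}
Let $x,y\in\Og$ and $t>0$. Then $U(x,t)\subset x+D(x,Ct)$ and $\Og\cap(x+D(x,t))\subset U(x,Ct)$. If $\rho(x,y)\le t$, then $D(y,t)\subset D(x,Ct)$.
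\end{lem}

\begin{proof}
Let $\alpha,\beta\ge0$. If $|\sqrt\alpha-\sqrt\beta|\le t$, then $|\alpha-\beta|\le2t\sqrt\alpha+t^2$. Conversely, if $|\alpha-\beta|\le K(t\sqrt\alpha+t^2)$ with $K\ge1$, then $|\sqrt\alpha-\sqrt\beta|\le2Kt$, as one sees by considering $\sqrt\alpha\ge t$ and $\sqrt\alpha<t$ separately. The first two claims follow, because $Q(x+v)-Q(x)=\p_vQ(x)+O(|v|^2)$ by \eqref{coef}. For the last one, note that $|\p_vQ(x)-\p_vQ(y)|\le C|v||x-y|\le Ct^2$ and $\sqrt{Q(y)}\le\sqrt{Q(x)}+t$.
\end{proof}

The next lemma is the key geometric fact. A vector of $D(y,t)$ may have length of order $t$, but it leads out of $\Og$ by at most $O(t^2)$. Put $\mu_0:=\kappa^2/4$ and $A:=4\kappa^{-4}$.

\begin{lem}\label{key}
Let $x\in\Og$, $e=e_x$ and $y\in\Og\cap B[x,\kappa/2]$. If $v\in D(y,t)$ and $At^2\le\mu\le\mu_0$, then $B[y+v+\mu e,\kappa\mu/2]\subset\Og$.
\end{lem}

\begin{proof}
We have $|v|\le t\le\kappa\mu_0$. So $y+v+\mu_0e\in\Og$ by (C), and all points $y+v+\nu e$ with $0\le\nu\le\mu_0$ lie in $B[x,\kappa]$. By (C) it suffices to show that $y+v+\frac\mu2e\in\Og$.

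If not, then $\xi:=y+v+\nu e\in\Ga$ for some $\nu\in(\mu/2,\mu_0]$. Let $Q=Q_\xi$. By (C) at $\xi$, we have $\nabla Q(\xi)\cdot(e+\kappa u)\ge0$ for all $|u|\le1$. Since $|\nabla Q(\xi)|=\kappa$, this gives $\p_eQ(\xi)\ge\kappa^2$. Hence
\[
Q(y+v)=Q(\xi-\nu e)\le-\kappa^2\nu+\nu^2/2\le-\kappa^2\nu/2\le-\kappa^2At^2/4\le-4t^2 .
\]
But $Q$ is convex, so $Q(y+v)\ge Q(y)-t\sqrt{Q(y)}-t^2\ge-\frac54t^2$, a contradiction.
\end{proof}

\begin{lem}\label{cell}
Given $r\in\NN$, there is $t_0>0$ such that for all $z\in\Og$ and $0<t\le t_0$ there are parallelepipeds $G_0\subset G\subset U(z,Ct)$ with the following properties. The set $G_0$ contains a translate of $D(z,t)$, and for every $y\in U(z,t)$:
\begin{enumerate}[\rm(a)]
\item if $w\in G$ and $0\le\sigma\le1$, then $\xi:=y+\sigma(w-y)$ lies in $U(z,Ct)$ and $\delta(\xi)\ge c\sigma t^2$;
\item if $w\in G_0$, then $y+\frac jr(w-y)\in G$ for $j=1,\dots,r$;
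\item $y+rh\in G_0$, where $h$ is a vector parallel to an edge of $G$ and independent of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e=e_z$, and choose $C_1\ge1$ with $U(z,t)\subset z+D(z,C_1t)$. Take the John ellipsoid of $D(z,C_1t)$ and a system of conjugate axes, one of which is parallel to $e$. This gives a parallelepiped $H$, centered at $0$ and with an edge parallel to $e$, such that $D(z,C_1t)\subset H\subset dD(z,C_1t)$. By Lemma~\ref{balls}, $2H\subset D(y,C_2t)$ for all $y\in U(z,t)$. Put
\[
h:=AC_2^2t^2e,\qquad G_0:=z+rh+H,\qquad G:=z+\{\ld h:1\le\ld\le r\}+H .
\]
Since $y\in z+H$, (b) and (c) are clear.

In (a), $w-y=v+\ld h$ with $v\in2H$ and $1\le\ld\le r$. By \eqref{scale}, $\sigma v\in D(y,\sqrt\sigma C_2t)$. If $t_0$ is small and $\sigma>0$, Lemma~\ref{key} applies with $\mu=\sigma\ld|h|$. It shows that $\xi\in\Og$ and $\delta(\xi)\ge c\sigma t^2$. Also $\xi\in z+D(z,Ct)$, so $\xi\in U(z,Ct)$. The case $\sigma=1$ gives $G\subset U(z,Ct)$.
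\end{proof}

We record some consequences, which will be used freely. For $0<t\le1$ the ball $U(z,t)$ contains a translate of $D(z,ct)$, so $|U(z,t)|\sim|D(z,t)|$. By \eqref{scale},
\begin{equation}\label{doubling}
|U(z,\ld t)|\le C\ld^{2d}|U(z,t)|,\qquad\ld\ge1,\quad t>0 .
\end{equation}
Call $\Ld\subset X\subset\Og$ a \emph{$t$-net} of $X$ if it is maximal among the subsets of $X$ whose points have mutual $\rho$-distances at least $t$. Then the balls $U(z,t)$, $z\in\Ld$, cover $X$. By \eqref{doubling} and comparison of volumes,
\begin{equation}\label{count}
\#\bigl(\Ld\cap U(x,\ld t)\bigr)\le C\ld^{2d},\qquad\ld\ge1 .
\end{equation}
Also by \eqref{doubling}, $w_r(f,x,t)_q\le C_\ld w_r(f,x,t')_q$ if $t\le t'\le\ld t$, and passing to an equivalent metric changes $\tau_r$ only by constant factors in its value and its argument. Finally,
\begin{equation}\label{conn}
\text{any $x,y\in\Og$ lie in a connected subset of $U(x,C\rho(x,y))$.}
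\end{equation}
If $\rho(x,y)\le t_0$, use two segments from Lemma~\ref{cell}(a). Otherwise use $\Og$ itself.

Let $\vi(x):=\min_{\xi\in\Ga}\rho(x,\xi)$. This function is $1$-Lipschitz with respect to $\rho$. Since $\rho(x,\xi)^2\ge Q_\xi(x)\ge\kappa\delta(x)$ for $\xi\in\Ga$, we have $\vi\sim\sqrt\delta$.

\begin{lem}\label{inf}
For all $x\in\Og$ and $t>0$ we have $tD(x)\subset D(x,t)$. If $\vi(x)>0$, then
\[
x+D(x,c\vi(x))\subset\Og\qquad\text{and}\qquad D(x,t)\subset Ct\Bigl(1+\frac t{\vi(x)}\Bigr)D(x).
\]
\end{lem}

\begin{proof}
The polynomials $z\mapsto\frac14(1+(z-x)\cdot\xi)^2$, $|\xi|=1$, show that $D(x)\subset B[0,1]$. This gives the first claim. By Lemma~\ref{balls}, the convex set $x+D(x,t_1)$ does not meet $\Ga$ if $t_1=c\vi(x)$ with $c$ small. Hence it lies in $\Og$.

Let $t\le t_1$, $v\in D(x,t)$ and $Q\in\cQ$. If $Q(x)\ge t^2$, then $|\p_vQ(x)|\le2t\sqrt{Q(x)}$. Otherwise we use $Q(x\pm\sigma v)\ge0$, which gives $|\p_vQ(x)|\le Q(x)/\sigma+C\sigma t^2$ for $0<\sigma\le1$, and let $\sigma\to\sqrt{Q(x)}/t$. Thus $D(x,t)\subset CtD(x)$. For $t>t_1$, use $D(x,t)\subset(t/t_1)^2D(x,t_1)$.
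\end{proof}

\begin{prop}\label{metrics}
The equivalence \eqref{explicit} holds. If $\Og$ is convex, $\rho$ is equivalent to \eqref{dumetric}. If $\Og$ is a $C^2$-domain, $\rho$ is equivalent to \eqref{ivmetric}, with constants depending on $\Og$.
\end{prop}

\begin{proof}
Let $v=y-x\ne0$ and $|\ld|\ge1$. If $t=\rho(x,y)$, then $\ld v\in D(x,C|\ld|t)$, and
\begin{equation}\label{parab}
|v|\le Ct,\qquad\dist(x+\ld v,\Og)\le C\ld^2t^2 .
\end{equation}
The second bound follows from Lemma~\ref{key} if $|\ld|t\le c$, and from the first bound otherwise. Conversely, suppose that \eqref{parab} holds for some $t\le1$ and all $|\ld|\ge1$. For $Q\in\cQ$ and $1\le\ld\le1/t$ we have $Q(x\pm\ld v)\ge-C\ld^2t^2$, so $|\p_vQ(x)|\le Q(x)/\ld+C\ld t^2$. Taking $\ld=\max\{1,\sqrt{Q(x)}/t\}$ gives $v\in D(x,Ct)$. Hence \eqref{parab} implies $\rho(x,y)\le Ct$, which is trivial for $t>1$. This proves \eqref{explicit}.

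Let $\Og$ be convex, and let $t$ be the value of \eqref{dumetric}. The functions $l(z)=z\cdot\xi-a_\xi$ belong to $\cQ$, so $t\le\rho(x,y)$. Conversely, $|v|\le2t$, and each such $l$ satisfies
\[
l(x+\ld v)\ge l(x)-|\ld|(2t\sqrt{l(x)}+t^2)\ge-2\ld^2t^2 .
\]
This gives \eqref{parab}.

Let $\Og$ be a $C^2$-domain, and let $t$ be the value of \eqref{ivmetric}. Take $\xi\in\Ga$ nearest to $y$ and put $\beta(z)=|z-o_\xi|-\kappa$. Then $\beta(y)\le\delta(y)$ and $\beta(x)\ge\delta(x)$. On $\Og$, the function $\sqrt\beta$ is the product of $\sqrt{Q_\xi}$ and a Lipschitz function. Hence $\sqrt{\delta(x)}-\sqrt{\delta(y)}\le C\rho(x,y)$, and by symmetry $t\le C\rho(x,y)$. Conversely, \eqref{parab} needs to be checked only when $|\ld|t$ and $\delta(x)$ are both small. The signed distance $\tilde\delta$, positive inside $\Og$, is $C^2$ near $\Ga$. So
\[
\tilde\delta(x+\ld v)\ge\delta(x)+\ld(\delta(y)-\delta(x))-C\ld^2t^2\ge\delta(x)-|\ld|(2t\sqrt{\delta(x)}+t^2)-C\ld^2t^2\ge-C\ld^2t^2 .\qedhere
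\]
\end{proof}

\section{Polynomial partitions of unity}\label{s:unity}

In this section $\Og$ is an arbitrary compact set, and constants depend only on $d$. We regard a polynomial with values in $[0,1]$ as the probability that a test accepts the unknown point $x$. We locate $x$ by a search through finer and finer nets, and $\psi_z(x)$ will be the probability that the search ends at $z$. Tests at coarse scales have low degree, so we can afford to make them more reliable. This way of distributing the effort is borrowed from search with noisy answers \cite{FRPU} and from robust phase estimation \cite{KLY}.

We need two lemmas.

\begin{lem}\label{pack}
For $\ld\ge1$, a subset of $U(x,\ld t)$ whose points have mutual distances at least $t$ has at most $C(d,\ld)$ elements.
\end{lem}

\begin{proof}
Let $V$ be the space of restrictions of $\Pi_2$ to $\Og$. Give $V^*$ the norm
$\|l\|=\sup_{Q\in\cQ}|l(Q)|/(t\sqrt{Q(x)}+t^2)$, and let $l_y$ be evaluation at $y$. If $y\in U(x,\ld t)$, then $\|l_y-l_x\|\le2\ld^2$. If $y,y'\in U(x,\ld t)$ and $|\sqrt{Q(y)}-\sqrt{Q(y')}|\ge t$, then
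\[
\sqrt{Q(y)}+\sqrt{Q(y')}\ge\max\{t,\sqrt{Q(x)}-\ld t\}\ge(\sqrt{Q(x)}+t)/(\ld+2).
\]
Hence $\|l_y-l_{y'}\|\ge1/(\ld+2)$. Since $\dim V^*\le\binom{d+2}2$, comparison of volumes in $V^*$ finishes the proof.
\end{proof}

\begin{lem}\label{test}
If $\rho(w,w')\ge3t>0$ and $k\ge1$, there is a polynomial $T_{w,w'}$ of degree at most $Ck/t$ such that $0\le T_{w,w'}\le1$ on $\Og$, $T_{w,w'}\ge1-e^{-k}$ on $U(w,t)$, and $T_{w,w'}\le e^{-k}$ on $U(w',t)$.
\end{lem}

\begin{proof}
Replacing $T$ by $1-T$ exchanges $w$ and $w'$. So we may assume that $\sqrt{Q(w')}-\sqrt{Q(w)}\ge3t$ for some $Q\in\cQ$. With $b=\sqrt{Q(w)}+t$ we have $\sqrt Q\le b$ on $U(w,t)$ and $\sqrt Q\ge b+t$ on $U(w',t)$.

Consider the even continuous piecewise linear function on $[-1,1]$ that equals $\frac34$ for $|u|\le b$ and $\frac14$ for $|u|\ge b+t$. By Jackson's theorem it is within $\frac1{12}$ of an even polynomial $R(u^2)$ of degree at most $C/t$. Let $M_N(y)=\sum_{j>N/2}\binom Njy^j(1-y)^{N-j}$. By Hoeffding's inequality, for a suitable $N\le Ck$ we have $M_N\ge1-e^{-k}$ on $[\frac23,1]$ and $M_N\le e^{-k}$ on $[0,\frac13]$. Take $T_{w,w'}=M_N\circ R\circ Q$.
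\end{proof}

\begin{proof}[Proof of Theorem~\ref{unity}]
Fix an integer $J\ge0$, to be chosen below. Let $\Ld_0$ consist of one point, and let $\Ld_j$ be a $2^{-j}$-net of $\Og$ for $1\le j\le J$.

We first define one step of the search. Let $0\le j<J$, $t=2^{-j-1}$ and $k_j=2^{(J-j)/2}$. The \emph{children} of $z\in\Ld_j$ are the points $w_1,\dots,w_l$ of $\Ld_{j+1}\cap U(z,9t)$. By Lemma~\ref{pack}, $1\le l\le M=M(d)$. For a child $w$ let $\chi_w$ be the product of the polynomials $T_{w,w'}$ of Lemma~\ref{test}, with $k=k_j$, over all children $w'$ with $\rho(w,w')\ge3t$. Put
\[
\pi_{z,w_i}:=\chi_{w_i}\prod_{i'<i}(1-\chi_{w_{i'}})\quad(i<l),\qquad
\pi_{z,w_l}:=\prod_{i'<l}(1-\chi_{w_{i'}}).
\]
These polynomials are nonnegative on $\Og$, have sum $1$, and have degree at most $Ck_j2^j$.

For fixed $x\in\Og$, the numbers $\pi_{z,w}(x)$ are the transition probabilities of a Markov chain $Z_j\in\Ld_j$, $0\le j\le J$. Let $Z\in\Ld$ be a point nearest to $Z_J$, chosen by a fixed rule, and set $\psi_z(x):=\mathbb P(Z=z)$. This is a sum over paths of products of transition polynomials. So $\psi_z$ is a polynomial of degree at most $C\sum_{j<J}k_j2^j\le C_02^J$, where $C_0\ge1$, and it is constant if $J=0$. Let $J$ be the largest integer with $C_02^J\le n$, or $J=0$ if $n<C_0$. Then $\psi_z\in\Pi_n$, $2^J\sim n+1$ and $\rho(Z,Z_J)\le2^{-J}$. It remains to prove \eqref{tail}.

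Call level $j$ \emph{good} if $\rho(x,Z_j)\le4\cdot2^{-j}$. Level $0$ is good. Suppose that level $j<J$ is good and $Z_j=z$. Take $w^*\in\Ld_{j+1}$ with $\rho(x,w^*)\le t$. Then $w^*$ is a child of $z$, and $\chi_{w^*}(x)\ge1-Me^{-k_j}$. If a child $w$ has $\rho(x,w)>4t$, then $\rho(w,w^*)>3t$, so $\chi_w(x)\le e^{-k_j}$. For such a child, $\pi_{z,w}(x)\le e^{-k_j}$ if $w\ne w_l$, and $\pi_{z,w}(x)\le1-\chi_{w^*}(x)$ if $w=w_l$. Thus level $j+1$ fails to be good with conditional probability at most $2Me^{-k_j}$.

If level $j$ is good, then $\rho(x,Z)\le4\cdot2^{-j}+9\sum_{i>j}2^{-i}+2^{-J}\le14\cdot2^{-j}$. Therefore
\[
\mathbb P\bigl(\rho(x,Z)>14\cdot2^{-j}\bigr)\le2M\sum_{i<j}e^{-k_i}\le C\exp(-2^{(J-j)/2}),\qquad0\le j\le J .
\]
This gives \eqref{tail} for $u>14\cdot2^{-J}$. For smaller $u$ the bound is trivial.
\end{proof}

\begin{cor}\label{fast}
For $x\in\Og$ and $n\ge1$ there is $F_x\in\Pi_n$ with $F_x(x)\ge\frac12$ and
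\[
0\le F_x(y)\le\min\bigl\{1,\,C\exp(-c\sqrt{n\rho(x,y)})\bigr\},\qquad y\in\Og .
\]
\end{cor}

\begin{proof}
Let $F_x$ be the sum of the $\psi_z$ with $\rho(x,z)<R/n$, where $R=R(d)$ is large. Apply \eqref{tail} at $x$ with $u=R/n$, and at $y$ with $u=\max\{0,\rho(x,y)-R/n\}$.
\end{proof}

\section{Bernstein's inequality}\label{s:bern}

We start with the uniform norm. As in \cite{DPm}, we restrict the polynomial to parabolas that stay in the domain.

\begin{lem}\label{growth}
If $n\ge1$, $P\in\Pi_n$, $x\in\Og$ and $v\in D(x,1/n)$, then $|P(x+\zeta v)|\le Ce^{C|\zeta|}\|P\|_\infty$ for all $\zeta\in\mathbb C$. Consequently, for $l\in\NN$ and $y\in\Og$,
\begin{equation}\label{supbern}
|\p_v^lP(x)|\le C_l\|P\|_\infty,\qquad|P(x)-P(y)|\le Cn\rho(x,y)\|P\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $t=\sqrt{\mu_0/(4A)}\,/n$. By \eqref{scale} we may assume $v\in D(x,t)$. Put
\[
F(\ld,\mu):=P\bigl(x+\ld v+(At^2(1+\ld^2)+\mu)e_x\bigr).
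\]
For real $\ld$ we have $\ld v\in D(x,t\sqrt{1+\ld^2})$. So by Lemma~\ref{key}, $|F|\le\|P\|_\infty$ on $[-n,n]\times[0,\mu_0/2]$. The degree of $F$ in each variable is at most $2n$.

By Bernstein's classical estimate, a polynomial of degree $m$ that is bounded by $1$ on $[-1,1]$ is bounded at $z\in\mathbb C$ by
\[
|z+\sqrt{z^2-1}|^m\le\exp\bigl(Cm\min\{|z|,|z+1|^{1/2}\}\bigr).
\]
Applying this in each variable, we get $|F(\zeta,\mu)|\le\exp(C|\zeta|+Cn|\mu|^{1/2})\|P\|_\infty$ for complex $\zeta,\mu$. Now take $\mu=-At^2(1+\zeta^2)$.

The bounds \eqref{supbern} follow from Cauchy's estimates. For the second one we may assume $\rho(x,y)\le1/n$, and then $y-x\in Cn\rho(x,y)D(x,1/n)$ by Lemma~\ref{balls} and \eqref{scale}.
\end{proof}

To pass to $L^p$ we use a maximal function of Peetre's type (cf.\ \cite{Tr}). For $m>0$ and $P\in\Pi_n$, $n\ge1$, let
\[
P^*(x):=\max_{y\in\Og}|P(y)|(1+n\rho(x,y))^{-m}.
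\]
The triangle inequality gives
\begin{equation}\label{slow}
P^*(y)\le(1+n\rho(x,y))^mP^*(x).
\end{equation}

\begin{lem}\label{max}
Let $l\ge0$ and $0<p<\infty$. With constants that may also depend on $l$ and $m$,
\begin{align}
|\p_v^lP(x)|&\le CP^*(x),\qquad v\in D(x,1/n),\label{m1}\\
P^*(x)^p&\le C\int_\Og\frac{|P(y)|^p}{(1+n\rho(x,y))^{mp}}\,\frac{dy}{|U(y,1/n)|}.\label{m2}
\end{align}
If $0<p\le\infty$ and $m>2d/p$, then $\|P^*\|_p\le C\|P\|_p$.
\end{lem}

\begin{proof}
By Corollary~\ref{fast}, $\|PF_x\|_\infty\le CP^*(x)$. By \eqref{supbern} and \eqref{scale}, for each $j$ we have $|\p_v^j(PF_x)(x)|\le CP^*(x)$ and $|\p_v^jF_x(x)|\le C$. Since $F_x(x)\ge\frac12$, \eqref{m1} follows from Leibniz' rule by induction on $l$.

Let the maximum defining $P^*(x)$ be attained at $y_0$. By \eqref{slow}, $P^*(y_0)\le|P(y_0)|$, so $\|PF_{y_0}\|_\infty\le C|P(y_0)|$. By \eqref{supbern}, for a small constant $\va$,
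\[
|P(y)|\ge|P(y)F_{y_0}(y)|\ge\tfrac14|P(y_0)|,\qquad y\in U(y_0,\va/n).
\]
Averaging over this ball and using \eqref{doubling}, we obtain \eqref{m2}. If $mp>2d$, then \eqref{doubling} gives $\int_\Og(1+n\rho(x,y))^{-mp}dx\le C|U(y,1/n)|$, and the last claim follows. For $p=\infty$ it is trivial.
\end{proof}

From now on $m>2d/p$. By Lemma~\ref{inf}, $D(x)\subset nD(x,1/n)$. So \eqref{m1} gives
\begin{equation}\label{m3}
\nabla_\Og^lP(x)\le Cn^lP^*(x),\qquad l\ge0 .
\end{equation}
Together with Lemma~\ref{max}, this proves Theorem~\ref{bern}.

We also need two upper bounds for the modulus. Note that $w_r(f,x,t)_q\le w_r(f,x,t)_p$ by H\"older's inequality.

\begin{lem}\label{upper}
For $0<q\le p\le\infty$, $z\in\Og$ and $t>0$,
\begin{equation}\label{u1}
\|w_r(f,\cdot,t)_p\|_{L^p(U(z,t))}\le C\|f\|_{L^p(U(z,Ct))},\qquad\tau_r(f,t)_{p,q}\le C\|f\|_p .
\end{equation}
If $P\in\Pi_n$, $n\ge1$ and $nt\le a$, then
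\begin{equation}\label{u2}
\tau_r(P,t)_{p,q}\le C(nt)^r\|P\|_p .
\end{equation}
\end{lem}

\begin{proof}
Let $y\in U(x,t)$ and $[x,y]\subset\Og$. By Lemma~\ref{balls}, $[x,y]\subset U(x,Ct)$. This settles \eqref{u1} for $p=\infty$. For $p<\infty$, the substitutions $y\mapsto x+\frac jr(y-x)$ give
\[
w_r(f,x,t)_p^p\le C|f(x)|^p+\frac C{|U(x,t)|}\int_{U(x,Ct)}|f|^p ,
\]
and \eqref{u1} follows from Fubini's theorem and \eqref{doubling}.

For $\xi\in[x,y]$ we have $y-x\in D(\xi,Ct)\subset CntD(\xi,1/n)$. So by \eqref{m1} and \eqref{slow},
\[
|\tr^r_{(y-x)/r}P(x)|\le\max_{\xi\in[x,y]}|\p^r_{y-x}P(\xi)|\le C(nt)^rP^*(x).
\]
Now Lemma~\ref{max} gives \eqref{u2}.
\end{proof}

\section{The direct Jackson theorem}\label{s:direct}

As in \cite{DP}, we approximate locally by a Whitney inequality and then patch the local polynomials together.

\subsection{Local approximation}
We use the following known inequality. If $G\subset\RR^d$ is a convex body and $0<q<\infty$, then
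\begin{equation}\label{whit}
\inf_{S\in\Pi_{r-1}}\|f-S\|_{L^q(G)}^q\le\frac{C(d,r,q)}{|G|}\int_G\int_G|\tr^r_{(y-x)/r}f(x)|^q\,dy\,dx .
\end{equation}
Indeed, the left side is at most $C\sup_h\|\tr_h^r(f,G,\cdot)\|^q_{L^q(G)}$ by the theorem of Dekel and Leviatan \cite{DL}. This supremum is at most a constant times the right side by \cite[Lemma~7.4]{DiP08}.

\begin{lem}\label{local}
Let $0<q\le p\le\infty$, $f\in L^p(\Og)$, $z\in\Og$ and $0<t\le t_0$. There is $S\in\Pi_{r-1}$ with
\[
\|f-S\|_{L^p(U(z,t))}\le C\|w_r(f,\cdot,C_3t)_q\|_{L^p(U(z,C_3t))},
\]
where $C_3$ is a constant.
\end{lem}

\begin{proof}
Since $w_r$ increases with $q$, we may assume $q<\infty$. Take $G_0,G$ from Lemma~\ref{cell}, and let $C_3t$ bound the $\rho$-diameter of $G\cup U(z,t)$. Write $W(x)=w_r(f,x,C_3t)_q$. For $x\in G\cup U(z,t)$ we have $|G_0|\sim|G|\sim|U(x,C_3t)|\sim|U(z,t)|$. By \eqref{whit} and H\"older's inequality, some $S\in\Pi_{r-1}$ satisfies
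\[
|G|^{-1/q}\|f-S\|_{L^q(G)}\le C|G|^{-1/q}\|W\|_{L^q(G)}\le C|G|^{-1/p}\|W\|_{L^p(G)}.
\]
For $y\in U(z,t)$ and $w\in G_0$ we have $[y,w]\subset\Og$, and
\begin{equation}\label{extend}
|f(y)-S(y)|\le|\tr^r_{(w-y)/r}f(y)|+\sum_{j=1}^r\binom rj\bigl|(f-S)\bigl(y+\tfrac jr(w-y)\bigr)\bigr| .
\end{equation}
Take the $L^q$-average over $w\in G_0$. By Lemma~\ref{cell}(b),
\[
|f(y)-S(y)|\le CW(y)+C|G|^{-1/q}\|f-S\|_{L^q(G)}.
\]
It remains to take the $L^p$-norm over $U(z,t)$.
\end{proof}

\subsection{From local to global approximation}

\begin{prop}\label{glue}
Let $0<p\le\infty$, $0<\va\le1$, $n\ge k\ge0$ and $t=\va/(n+1)$. Let $\Ld$ be a $t$-net of $\Og$. Given $S_z\in\Pi_k$, $z\in\Ld$, put $b_z:=\|f-S_z\|_{L^p(U(z,3t))}$. Then
\begin{equation}\label{g1}
E_n(f)_p\le C\|b\|_{\ell^p}.
\end{equation}
If moreover $f\in\Pi_n$ and $n\ge1$, then
\begin{equation}\label{g2}
\|\nabla_\Og^{k+1}f\|_p\le Cn^{k+1}\|b\|_{\ell^p}.
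\end{equation}
The constants depend only on $d,k,p,\va,\kappa$.
\end{prop}

\begin{proof}
Write $\ld(z,z'):=1+\rho(z,z')/t$. By \eqref{count}, $\sum_{z\in\Ld}\ld(z,z')^{-\nu}\le C$ for $\nu>2d$. So the numbers $b^*_{z'}:=\max_{w\in\Ld}b_w\ld(w,z')^{-(2d+1)/p}$ satisfy $\|b^*\|_{\ell^p}\le C\|b\|_{\ell^p}$. We claim that there is $\gamma=\gamma(d,k,p)$ with
\begin{equation}\label{chain}
\|f-S_z\|_{L^p(U(z',t))}\le C\ld(z,z')^\gamma\,b^*_{z'},\qquad z,z'\in\Ld .
\end{equation}
We take this for granted for the moment.

Let $\psi_z\in\Pi_{n-k}$ be given by Theorem~\ref{unity}. For every $m$ we have $\psi_z\le C_m\ld(z,z')^{-m}$ on $U(z',t)$. Put $P=\sum_z\psi_zS_z\in\Pi_n$ and $\theta=\min\{p,1\}$. Since $f-P=\sum_z\psi_z(f-S_z)$, for large $m$ we get
\[
\|f-P\|^\theta_{L^p(U(z',t))}\le C\sum_z\ld(z,z')^{(\gamma-m)\theta}(b^*_{z'})^\theta\le C(b^*_{z'})^\theta .
\]
Taking the $\ell^p$-norm in $z'$ gives \eqref{g1}.

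Now let $f\in\Pi_n$. By \eqref{m3} and \eqref{slow}, on $U(z,t)$ we have
\[
\nabla^{k+1}_\Og f=\nabla^{k+1}_\Og(f-S_z)\le Cn^{k+1}(f-S_z)^*(z).
\]
For $p=\infty$ and $m\ge\gamma$, \eqref{g2} follows at once from \eqref{chain}. For $p<\infty$, \eqref{m2}, \eqref{doubling} and \eqref{chain} give
\[
|U(z,t)|\,\bigl((f-S_z)^*(z)\bigr)^p\le C\sum_{z'}\ld(z,z')^{2d+(\gamma-m)p}(b^*_{z'})^p .
\]
Summing over $z$ with $m$ large, we obtain \eqref{g2}.

It remains to prove \eqref{chain}. Let $w\in\Og$. The ball $U(w,t)$ contains a translate of $D(w,ct)$. By Lemma~\ref{balls} and \eqref{scale}, the dilate of this translate about its center by the factor $C\ld(w,z')^2$ contains $U(z',t)$. John's theorem and the equivalence of quasi-norms on $\Pi_k$ therefore give
\begin{equation}\label{transfer}
\|S\|_{L^p(U(z',t))}\le C\ld(w,z')^{2k+2d/p}\|S\|_{L^p(U(w,t))},\qquad S\in\Pi_k .
\end{equation}
Put $\ld=\ld(z,z')$. By \eqref{conn}, $z$ and $z'$ lie in a connected subset of $U(z',C\ld t)$, which is covered by finitely many closed balls $U(w,t)$, $w\in\Ld$. Hence there are distinct points $z=z_0,\dots,z_N=z'$ in $\Ld\cap U(z',C\ld t)$ such that $U(z_i,t)$ meets $U(z_{i+1},t)$. By \eqref{count}, $N\le C\ld^{2d}$. Since $U(z_i,t)\subset U(z_{i+1},3t)$,
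\[
\|S_{z_{i+1}}-S_{z_i}\|_{L^p(U(z_i,t))}\le C(b_{z_i}+b_{z_{i+1}})\le C\ld^{(2d+1)/p}b^*_{z'} .
\]
Now write $f-S_z=f-S_{z'}+\sum_i(S_{z_{i+1}}-S_{z_i})$ and apply \eqref{transfer} with $w=z_i$ to each term of the sum.
\end{proof}

\begin{proof}[Proof of \eqref{J}]
Choose $\va\le1$ with $3\va\le t_0$ and $3C_3\va\le a$, and let $t=\va/(n+1)$. Take $S_z\in\Pi_{r-1}$ from Lemma~\ref{local} for the ball $U(z,3t)$. By \eqref{count},
\[
\|b\|_{\ell^p}\le C\tau_r(f,3C_3t)_{p,q}\le C\tau_r\Bigl(f,\frac a{n+1}\Bigr)_{p,q}.
\]
So \eqref{J} follows from \eqref{g1} with $k=r-1$.
\end{proof}

The same argument with \eqref{g2} shows that $\|\nabla_\Og^rP\|_p\le Cn^r\tau_r(P,\frac a{n+1})_{p,q}$ for $P\in\Pi_n$ and $n\ge\max\{r-1,1\}$. If $P$ is a best approximant to $f$, then \eqref{u1} and \eqref{J} give
\begin{equation}\label{real}
\|f-P\|_p+n^{-r}\|\nabla_\Og^rP\|_p\le C\tau_r\Bigl(f,\frac a{n+1}\Bigr)_{p,q}.
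\end{equation}

\begin{rem}\label{direc}
As in \cite{DP}, $d$ directions per cell are enough. Let $t=\va/(n+1)$ with $\va$ small, and let $\Ld$ be a $t$-net. For $z\in\Ld$ let $G$ and $h$ be given by Lemma~\ref{cell} for $U(z,3t)$, and put
\[
\beta_z:=\sup_v\|\tr_v^r(f,G,\cdot)\|_{L^p(G)}+\|\tr_h^rf\|_{L^p(U(z,3t))},
\]
where $v$ runs over the vectors parallel to an edge of $G$. By \cite[Lemma~2.1]{Di96} and an affine change of variables, there is a polynomial $S_z$ of degree less than $r$ along each edge direction with $\|f-S_z\|_{L^p(G)}\le C\beta_z$. Then \eqref{extend} with $w=y+rh$ gives $b_z\le C\beta_z$. Hence $E_n(f)_p\le C\|\beta\|_{\ell^p}$ for $n\ge d(r-1)$, by \eqref{g1}. Conversely, $\beta_z\le C\|f-S\|_{L^p(U(z,Ct))}$ for every $S\in\Pi_{r-1}$. So $\|\beta\|_{\ell^p}\le C\tau_r(f,Ct)_{p,q}$ by Lemma~\ref{local}, and $\|\beta\|_{\ell^p}$ also satisfies \eqref{I}.
\end{rem}

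\section{Comparison with the $K$-functional}\label{s:K}

Here $1\le p\le\infty$. We need a Poincar\'e inequality. Its weight will be used in the proof of \eqref{SJ}.

\begin{lem}\label{poin}
If $g\in C^r(\RR^d)$, $z\in\Og$ and $0<t\le t_0$, there is $S\in\Pi_{r-1}$ with
\[
\|g-S\|_{L^p(U(z,t))}\le Ct^r\|\Phi\|_{L^p(U(z,Ct))},\qquad\Phi:=\min\{1,\vi/t\}^{1/2}\,\nabla_\Og^rg .
\]
\end{lem}

\begin{proof}
Take $G$ from Lemma~\ref{cell}. Let $S$ be the average over $w\in G$ of the Taylor polynomial of $g$ at $w$ of degree $r-1$. For $y\in U(z,t)$, with $\xi=y+\sigma(w-y)$,
\[
|g(y)-S(y)|\le\int_0^1\sigma^{r-1}\frac1{|G|}\int_G|\p^r_{y-w}g(\xi)|\,dw\,d\sigma .
\]
By Lemma~\ref{cell}(a), $\vi(\xi)\ge c\sqrt\sigma\,t$. By Lemmas~\ref{balls} and~\ref{inf}, $y-w\in D(\xi,Ct)\subset Ct\sigma^{-1/2}D(\xi)$. Hence
\[
|\p^r_{y-w}g(\xi)|\le Ct^r\sigma^{-r/2-1/4}\Phi(\xi).
\]
Since $\int_0^1\sigma^{r/2-5/4}d\sigma<\infty$, this settles $p=\infty$. For $p<\infty$ it remains, by the inequalities of Minkowski and Jensen, to note that
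\[
\frac1{|G|}\int_{U(z,t)}\int_G\Phi(\xi)^p\,dw\,dy\le C\int_{U(z,Ct)}\Phi^p .
\]
For $\sigma\le\frac12$ substitute $y\mapsto\xi$. For $\sigma>\frac12$ substitute $w\mapsto\xi$ and use $|U(z,t)|\le C|G|$.
\end{proof}

Since $w_r(g,\cdot,t)_p=w_r(g-S,\cdot,t)_p$, Lemma~\ref{poin}, \eqref{u1} and a covering by a $t$-net give $\tau_r(g,t)_{p,p}\le Ct^r\|\nabla_\Og^rg\|_p$ for $t\le t_1$, where $t_1$ is a small constant. By \eqref{u1} and \eqref{J}, for every $t$ we have $\tau_r(g,t)_{p,p}\le CE_{r-1}(g)_p\le C\tau_r(g,t_1)_{p,p}$. Thus
\begin{equation}\label{smooth}
E_{r-1}(g)_p\le C\|\nabla_\Og^rg\|_p,\qquad\tau_r(g,t)_{p,q}\le Ct^r\|\nabla_\Og^rg\|_p\quad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{kfun}]
The bound $\tau_r\le CK_r$ follows from \eqref{u1} and \eqref{smooth}. The reverse bound follows from \eqref{real} with $a=1$ and $n=r+\lceil1/t\rceil$.
\end{proof}

\section{The inverse inequality and the sharp Jackson inequality}\label{s:sharp}

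We deduce \eqref{I} and \eqref{SJ} from the following two propositions, which are proved afterwards.

\begin{prop}\label{emb1}
Let $1<p<\infty$ and $s=\min\{p,2\}$. If $R_k\in\Pi_{2^k}$ for $0\le k\le J$, then
\[
\Bigl\|\nabla_\Og^r\sum_kR_k\Bigr\|_p\le C\Bigl(\sum_k\bigl(2^{kr}\|R_k\|_p\bigr)^s\Bigr)^{1/s}.
\]
\end{prop}

\begin{prop}\label{emb2}
Let $1<p<\infty$ and $s=\max\{p,2\}$. There is a constant $\va_1>0$ such that for every polynomial $g$,
\[
\Bigl(\sum_{k\ge0}\bigl(2^{kr}\tau_{r+1}(g,\va_12^{-k})_{p,p}\bigr)^s\Bigr)^{1/s}\le C\|\nabla_\Og^rg\|_p .
\]
\end{prop}

\subsection{Proofs of the main inequalities}

\begin{proof}[Proof of Theorem~\ref{inverse}]
We may assume $q=p$. After subtracting a polynomial of degree $r-1$, we may also assume that $E_k(f)_p=\|f\|_p$ for $k\le r-1$. It then suffices to prove \eqref{I} with the sum starting at $k=0$. The case $n=0$ follows from \eqref{u1}.

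Let $2^J\le n<2^{J+1}$ and $t=a/(n+1)$. Let $P_k\in\Pi_{2^k}$ be a best approximant to $f$, and put $R_0=P_0$ and $R_k=P_k-P_{k-1}$. Since $E_k(f)_p$ decreases,
\[
\bigl(2^{Jr}\|f-P_J\|_p\bigr)^s+\sum_{k=0}^J\bigl(2^{kr}\|R_k\|_p\bigr)^s\le C\sum_{k=0}^n(k+1)^{rs-1}E_k(f)_p^s .
\]
By \eqref{u1}, it therefore suffices to show that $\tau_r(P_J,t)^s_{p,p}\le Ct^{rs}\sum_k(2^{kr}\|R_k\|_p)^s$. If $p\le1$ or $p=\infty$, then $\tau_r(\cdot,t)^s_{p,p}$ is subadditive, and this follows from \eqref{u2}. If $1<p<\infty$, it follows from \eqref{smooth} and Proposition~\ref{emb1}.
\end{proof}

\begin{proof}[Proof of \eqref{SJ}]
The case $n=0$ is \eqref{J}. Let $n\ge1$, and let $P\in\Pi_n$ be a best approximant to $f$. We have $E_k(f)_p\le E_n(f)_p+E_k(P)_p$. So by \eqref{real} it suffices to show that
\[
\sum_{k\ge r-1}(k+1)^{rs-1}E_k(P)_p^s\le C\|\nabla_\Og^rP\|_p^s .
\]
The term $k=r-1$ is bounded by \eqref{smooth}. If $k\ge r$ and $2^i\le k<2^{i+1}$, then \eqref{J} of order $r+1$ gives $E_k(P)_p\le C\tau_{r+1}(P,\va_12^{-i})_{p,p}$. Now apply Proposition~\ref{emb2}.
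\end{proof}

\subsection{A covering of the interior}
We reduce the two propositions to classical embeddings on $\RR^d$. Let $\omega^{r+1}(F,u)_p:=\sup_{|h|\le u}\|\tr_h^{r+1}F\|_{L^p(\RR^d)}$, and
\[
\|F\|_{B^r_{p,s}}:=\|F\|_{L^p(\RR^d)}+\Bigl(\sum_{l\ge0}\bigl(2^{lr}\omega^{r+1}(F,2^{-l})_p\bigr)^s\Bigr)^{1/s}.
\]
For $1<p<\infty$, the Sobolev norm on $\RR^d$ satisfies (see \cite[\S\S2.3.2, 2.5.6, 2.5.12]{Tr})
\begin{equation}\label{besov}
c\|F\|_{B^r_{p,\max\{p,2\}}}\le\|F\|_{W^r_p}\le C\|F\|_{B^r_{p,\min\{p,2\}}} .
\end{equation}

For $j\ge0$ let $\Og_j:=\{x:2^{-j-1}<\vi(x)\le2^{-j}\}$, and write $B=B[0,1]$. For $z\in\Og_j$ put $V_z^*:=U(z,2^{-j-2})$, so that $\vi\sim2^{-j}$ on $V_z^*$. By Lemmas~\ref{balls} and~\ref{inf}, $z+D(z,c_12^{-j})\subset V_z^*$ for a small constant $c_1$. John's theorem gives a linear map $L_z$ with
\[
L_zB\subset D(z,c_12^{-j})\subset\sqrt d\,L_zB .
\]
Put $T_zu:=z+L_zu$ and $J_z:=|\det L_z|$. By the same two lemmas,
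\begin{equation}\label{frame}
c2^{-j}D(x)\subset L_zB\subset C2^{-j}D(x),\qquad x\in V_z^* .
\end{equation}
Hence, for smooth $g$ and $l\ge0$,
\begin{equation}\label{deriv}
\max_{|\xi|=1}|\p_\xi^l(g\circ T_z)(u)|\sim2^{-jl}\nabla_\Og^lg(T_zu),\qquad u\in B .
\end{equation}
By Lemma~\ref{balls} and \eqref{scale}, we can fix a constant $\va>0$ such that $U(z,2\va2^{-j})\subset T_z(\frac12B)$. Let $\Ld_j$ be an $\va2^{-j}$-net of $\Og_j$, and put $V_z:=U(z,\va2^{-j})$ for $z\in\Ld_j$. These balls cover $\Og_j$. By \eqref{count}, the balls $V_z^*$, $z\in\bigcup_j\Ld_j$, have bounded overlap. Finally, fix a smooth function $\chi$ that is supported in $B$ and equals $1$ near $\frac12B$.

\subsection{Proof of Proposition~\ref{emb1}}
Let $R_k^*$ be the maximal function with $n=2^k$, and put $\beta_k=2^{kr}\|R_k\|_p$. On $\Og_j$ we treat the terms $k\le j$ and $k>j$ separately.

Let $k\le j$. We first show that
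\begin{equation}\label{thin}
\int_{\Og_j}(R_k^*)^p\le C4^{k-j}\|R_k\|_p^p .
\end{equation}
Let $u=\kappa2^{-k-1}$, $z\in\Og$, $e=e_z$ and $X=\Og_j\cap U(z,u)$. If $y$ and $y+\sigma e$ both lie in $X$, with $\sigma>0$, then (C) gives $\kappa\sigma\le\delta(y+\sigma e)\le C4^{-j}$. So for a large constant $C_4$, the translates $X+iC_44^{-j}e$, $0\le i\le4^{j-k}$, are disjoint. They all lie in $z+D(z,Cu)$, whence $|X|\le C4^{k-j}|U(z,u)|$. By \eqref{slow}, $R_k^*\sim R_k^*(z)$ on $U(z,u)$. Summing over a $u$-net and using Lemma~\ref{max}, we get \eqref{thin}.

By \eqref{m3}, \eqref{thin} and Young's inequality for sequences,
\[
\sum_j\Bigl\|\nabla_\Og^r\sum_{k\le j}R_k\Bigr\|^p_{L^p(\Og_j)}\le C\sum_j\Bigl(\sum_{k\le j}4^{(k-j)/p}\beta_k\Bigr)^p\le C\|\beta\|^p_{\ell^p}\le C\|\beta\|^p_{\ell^s}.
\]

Now let $z\in\Ld_j$ and $k>j$. Put $F_k=\chi\cdot(R_k\circ T_z)$ and $\beta_{k,z}=2^{kr}\|R_k^*\|_{L^p(V_z^*)}$. By \eqref{m3} and \eqref{deriv},
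\[
\|F_k\|_{W_p^i}\le C2^{(k-j)i}\,2^{-kr}J_z^{-1/p}\beta_{k,z},\qquad i=0\ \text{ and }\ i=r+1 .
\]
Using $i=0$ when $l<k-j$ and $i=r+1$ otherwise, we get
\[
2^{lr}\omega^{r+1}(F_k,2^{-l})_p\le C2^{-|k-j-l|}\,2^{-jr}J_z^{-1/p}\beta_{k,z}.
\]
So by Young's inequality, $\|\sum_{k>j}F_k\|_{B^r_{p,s}}\le C2^{-jr}J_z^{-1/p}(\sum_k\beta_{k,z}^s)^{1/s}$. By \eqref{besov} and \eqref{deriv},
\[
\Bigl\|\nabla_\Og^r\sum_{k>j}R_k\Bigr\|_{L^p(V_z)}\le C\Bigl(\sum_k\beta_{k,z}^s\Bigr)^{1/s}.
\]
Take the $\ell^p$-norm over all $z\in\bigcup_j\Ld_j$. Since $s\le p$, Minkowski's inequality bounds the result by $C(\sum_k(\sum_z\beta_{k,z}^p)^{s/p})^{1/s}$. This is at most $C\|\beta\|_{\ell^s}$, by bounded overlap and Lemma~\ref{max}.\qed

\subsection{Proof of Proposition~\ref{emb2}}
Let $\va_1\le\va$ be small, $t_k=\va_12^{-k}$ and $W_k=w_{r+1}(g,\cdot,t_k)_p$. We split $\Og$ into $X_k:=\{\vi\le2^{-k-1}\}$ and $Y_k:=\bigcup_{j\le k}\Og_j$.

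Cover $X_k$ by balls of radius $t_k$ centered at a $t_k$-net of $X_k$. On each ball apply \eqref{u1}, of order $r+1$, to $g-S$, where $S$ comes from Lemma~\ref{poin}. This gives
\[
\bigl(2^{kr}\|W_k\|_{L^p(X_k)}\bigr)^p\le C\int_{\{\vi\le C2^{-k}\}}(2^k\vi)^{p/2}(\nabla_\Og^rg)^p .
\]
The sum of the right sides over $k$ is at most $C\|\nabla_\Og^rg\|_p^p$. Since $s\ge p$, this bounds the contribution of the sets $X_k$.

Now let $z\in\Ld_j$. By the Poincar\'e inequality on $B$ and \eqref{deriv}, there is $S\in\Pi_{r-1}$ such that $F_z:=\chi\cdot(g\circ T_z-S)$ satisfies
\[
\|F_z\|_{W^r_p}\le C2^{-jr}J_z^{-1/p}\|\nabla_\Og^rg\|_{L^p(V_z^*)}.
\]
Let $k\ge j$ and $x\in V_z$. Then $U(x,t_k)\subset T_z(\frac12B)$. By Lemmas~\ref{balls} and~\ref{inf} and by \eqref{frame},
\[
U(x,t_k)\subset x+C2^{j-k}L_zB,\qquad|U(x,t_k)|\ge c2^{(j-k)d}J_z .
\]
Changing variables by $T_z$, we obtain
\[
\|W_k\|^p_{L^p(V_z)}\le CJ_z2^{(k-j)d}\int_{|h|\le C2^{j-k}}\|\tr_h^{r+1}F_z\|^p_{L^p(\RR^d)}\,dh\le CJ_z\,\omega^{r+1}(F_z,2^{j-k})_p^p .
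\]
Hence, by \eqref{besov},
\[
\Bigl(\sum_{k\ge j}\bigl(2^{kr}\|W_k\|_{L^p(V_z)}\bigr)^s\Bigr)^{1/s}\le C\|\nabla_\Og^rg\|_{L^p(V_z^*)}.
\]
Take the $\ell^p$-norm over all $z\in\bigcup_j\Ld_j$. Since $s\ge p$, Minkowski's inequality and bounded overlap give
$(\sum_k(2^{kr}\|W_k\|_{L^p(Y_k)})^s)^{1/s}\le C\|\nabla_\Og^rg\|_p$.\qed

\section{A counterexample in the class $C^{1,\alpha}$}\label{s:counter}

We prove Theorem~\ref{counter} by attaching small combs to the unit disk. The teeth of a comb are so close together that polynomials of the relevant degree cannot tell them apart, while no segment in $\Og$ joins their tips.

For $k\ge2$ let $\theta_k=2^{-k}$, $\eta_k=8^{-k}$ and $I_k=[\theta_k,\theta_k+\eta_k]$. Put
\[
b(\theta):=4\eta_k^2\sin^2\frac{2\pi k(\theta-\theta_k)}{\eta_k}\quad\text{for }\theta\in I_k,
\]
and $b=0$ elsewhere on the circle. In polar coordinates let $\Og:=\{(\varrho,\theta):0\le\varrho\le1+b(\theta)\}$. The $k$-th piece of $b$, extended by zero, is $C^{1,1}$, with first derivative $O(k\eta_k)$ and second derivative $O(k^2)$. Its $C^{1,\alpha}$-norm is therefore $O((k\eta_k)^{1-\alpha}k^{2\alpha})$. These norms are summable, so $\Ga$ is $C^{1,\alpha}$ for every $\alpha<1$.

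Fix $k$, and write $\eta=\eta_k$ and $\phi=\theta-\theta_k\in[-\pi,\pi]$. Let $l=\varrho\cos\phi-1$, an affine function on $\RR^2$. On $I_i$ with $i\ne k$ we have $|\phi|\ge\theta_i/2$, and so $b\le\phi^2/16$. Hence $l\le-c\phi^2$ at the points of $\Og$ with $\theta\notin I_k$. Also $-3\le l\le4\eta^2$ on $\Og$. It follows that
\begin{equation}\label{cap}
|\{x\in\Og:l(x)\ge-u^2\}|\le Cu^3,\qquad u\ge\eta .
\end{equation}

The zeros of $b$ divide $I_k$ into $2k$ equal arcs, which we call teeth. Let $g:=\eta^{-2}\max\{l,0\}$. Let $f:=(-1)^ig$ when $\theta$ is in the $i$-th tooth, and $f:=0$ when $\theta\notin I_k$. On the radii that bound the teeth we have $l\le0$. So $f$ is continuous, and its sign is constant on each component of $\Og\cap\{l>0\}$. A segment in $\Og$ meets $\{l>0\}$ in a connected set. Hence $f=g$ or $f=-g$ on the whole segment, and
\begin{equation}\label{same}
\omega_n(f)=\omega_n(g)\qquad\text{for all }n .
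\end{equation}

First, we show that $g$ is well approximated. Define $\vartheta\in[0,\pi]$ by $4\sin^2(\vartheta/2)=4\eta^2-l$. Then $g=\tilde g(\vartheta)$, where $\tilde g$ is even and $2\pi$-periodic, $0\le\tilde g\le4$, $|\tilde g'|\le4/\eta$, and $\tilde g=0$ for $\pi\eta\le|\vartheta|\le\pi$. Fix $m\ge3$ with $mp>3$. Let $N_n$ be a generalized Jackson kernel, that is, a nonnegative even trigonometric polynomial of degree at most $n$ with integral $1$ and $N_n(\vartheta)\le Cn(1+n|\vartheta|)^{-m}$ on $[-\pi,\pi]$. For $n\eta\ge1$,
\[
|\tilde g(\vartheta)-\tilde g*N_n(\vartheta)|\le C(n\eta)^{-1}(1+\vartheta/\eta)^{-m}.
\]
For $\vartheta\le2\pi\eta$ this follows from the bound on $\tilde g'$, and for $\vartheta>2\pi\eta$ from the decay of $N_n$. The convolution is a polynomial of degree at most $n$ in $l$. So \eqref{cap} gives $E_n(g)_p\le C\eta^{3/p}(n\eta)^{-1}$. Since also $\|g\|_p\le C\eta^{3/p}$, we have
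\[
E_n(g)_p\le C\eta^{3/p}((n+1)\eta)^{-1/2}\qquad\text{for all }n\ge0 .
\]
Suppose that both inequalities of Theorem~\ref{counter} hold. Let $M\in\NN$ be large and $n=M/\eta$. The second inequality for $g$, then \eqref{same}, and then the first inequality for $f$ give
\begin{equation}\label{small}
E_n(f)_p\le CM^{-1/2}\eta^{3/p},
\end{equation}
with $C$ independent of $M$ and $k$.

Second, we bound $E_n(f)_p$ from below. Let $P\in\Pi_n$ satisfy $\|f-P\|_p\le\eta^{3/p}$, so that $\|P\|_p\le C\eta^{3/p}$. On the unit disk $B$, the balls of radius $1/n$ in its metric $\rho$ have measure at least $cn^{-3}$, by Proposition~\ref{metrics}. So \eqref{m2}, applied on $B$, gives $\max_B|P|\le CM^{3/p}$. This is trivial for $p=\infty$. By Chebyshev's inequality on diameters, $|P|\le C(M)$ for $\varrho\le1+3\eta^2$. Let $O$ be the rotation by the angle $\eta/(2k)$, the width of a tooth. Bernstein's inequality on circles gives
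\[
|P(Ox)-P(x)|\le C(M)\frac{n\eta}{2k}\le1,\qquad|x|\le1+3\eta^2,
\]
once $k$ is large in terms of $M$.

Let $X$ be the set of points with $1+2\eta^2\le\varrho\le1+3\eta^2$ and $\theta$ in the middle third of an odd-numbered tooth. Then $X$ and $OX$ lie in $\Og$, $|X|\ge\eta^3/6$, $f\le-1$ on $X$, and $f\ge1$ on $OX$. Hence $|f-P|(x)+|f-P|(Ox)\ge1$ on $X$. It follows that $E_n(f)_p\ge c\eta^{3/p}$ for all large $k$, with $c>0$ depending only on $p$. For large $M$ this contradicts \eqref{small}.\qed

\begin{thebibliography}{99}

\bibitem{DDT} F.~Dai, Z.~Ditzian and S.~Tikhonov, \emph{Sharp Jackson inequalities}, J. Approx. Theory \textbf{151} (2008), 86--112.

\bibitem{DP} F.~Dai and A.~Prymak, \emph{Polynomial approximation on $C^2$-domains}, arXiv:1910.11719; revised version, arXiv:2206.01544.

\bibitem{DPm} F.~Dai and A.~Prymak, \emph{Optimal polynomial meshes exist on any multivariate convex domain}, Found. Comput. Math. \textbf{24} (2024); arXiv:2205.14111.

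\bibitem{DX} F.~Dai and Y.~Xu, \emph{Moduli of smoothness and approximation on the unit sphere and the unit ball}, Adv. Math. \textbf{224} (2010), 1233--1310.

\bibitem{DL} S.~Dekel and D.~Leviatan, \emph{Whitney estimates for convex domains with applications to multivariate piecewise polynomial approximation}, Found. Comput. Math. \textbf{4} (2004), 345--368.

\bibitem{Di96} Z.~Ditzian, \emph{Polynomial approximation in $L_p(S)$ for $p>0$}, Constr. Approx. \textbf{12} (1996), 241--269.

\bibitem{DiP08} Z.~Ditzian and A.~Prymak, \emph{Ul'yanov-type inequality for bounded convex sets in $\RR^d$}, J. Approx. Theory \textbf{151} (2008), 60--85.

\bibitem{DiP11} Z.~Ditzian and A.~Prymak, \emph{Convexity, moduli of smoothness and a Jackson-type inequality}, Acta Math. Hungar. \textbf{130} (2011), 254--285.

\bibitem{DT} Z.~Ditzian and V.~Totik, \emph{Moduli of Smoothness}, Springer, New York, 1987.

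\bibitem{Du} M.~Dubiner, \emph{The theory of multi-dimensional polynomial approximation}, J. Anal. Math. \textbf{67} (1995), 39--116.

\bibitem{FRPU} U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal, \emph{Computing with noisy information}, SIAM J. Comput. \textbf{23} (1994), 1001--1018.

\bibitem{Iv} K.~G. Ivanov, \emph{Approximation of functions of two variables by algebraic polynomials.~I}, Anniversary Volume on Approximation Theory and Functional Analysis, Birkh\"auser, Basel, 1984, 249--255.

\bibitem{KLY} S.~Kimmel, G.~H. Low and T.~J. Yoder, \emph{Robust calibration of a universal single-qubit gate set via robust phase estimation}, Phys. Rev. A \textbf{92} (2015), 062315.

\bibitem{Ne} Yu.~V. Netrusov, \emph{An intrinsic description of functions defined on a plane convex domain and having a prescribed order approximation by algebraic polynomials}, Zap. Nauchn. Sem. POMI \textbf{215} (1994), 217--225; J. Math. Sci. \textbf{85} (1997), 1698--1703.

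\bibitem{To88} V.~Totik, \emph{Sharp converse theorem of $L^p$ polynomial approximation}, Constr. Approx. \textbf{4} (1988), 419--433.

\bibitem{To14} V.~Totik, \emph{Polynomial approximation on polytopes}, Mem. Amer. Math. Soc. \textbf{232} (2014), no.~1091.

\bibitem{To20} V.~Totik, \emph{Polynomial approximation in several variables}, J. Approx. Theory \textbf{252} (2020), 105364.

\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
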